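\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\intra}{\mathrm{intra}}
\newcommand{\inter}{\mathrm{inter}}
\begin{document}

\title{Formation, Decoupling and Final Structure of Dynamical Groups in an Adaptive Oscillator Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of the adaptive network of Li, Guan and Lai, in which the links between phase oscillators compete for a fixed total weight. For strong coupling and slow adaptation, we prove that random initial phases separate with high probability into two anti-phase groups, that the groups unlock at a computable inter-group weight, and that they never lock again. The weights then converge to the solution of an optimal transport problem: a minimum cost flow that carries the frequency surplus of each group to its slower members. All surviving links end with the same phase difference, and all other links decay at one common exponential rate, so a power law across the whole range of weights can only be transient. Moreover, at any adaptation rate, every partition into connected groups gives such an attractor once the total coupling exceeds its transport cost, and this threshold is sharp.
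\end{abstract}

Social and biological networks are often built from modules \cite{GN}, with heavy links inside the modules, light links between them, and a broad spread of weights overall \cite{Onnela}. Since the links of such systems respond to the activity they support, it is natural to look for the origin of these features in the joint evolution of states and weights \cite{review}. Li, Guan and Lai \cite{LGL} proposed a model of this kind, with phase oscillators, a multiplicative plasticity rule and a fixed total weight. In simulations they saw two anti-phase groups appear and later almost decouple, while the weights approached a power law. Their analysis gives approximate phase differences for given weights. It does not show that the groups form, or say which network results.

Modules and broad weight distributions were afterwards found numerically in other models with limited resources \cite{Gutierrez,Assenza}, and conserved coupling remains under study \cite{Picallo,Jamali}. Mathematical results for other plasticity rules include sufficient conditions for synchronization \cite{Ha1,Ha2,Yoon}, convergence in gradient systems \cite{Gushchin}, and the existence and stability of multicluster states \cite{Berner,Feketa}. Separately, Mikaberidze and Taylor \cite{MT} designed synchrony-optimal networks under a weight budget by external optimization. They found bipartite structures and the critical budget for locking when any pair of nodes may be linked. We know of no result that follows a resource-limited oscillator network from random phases, through the breakup of its locked state, to an identified limit.

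In the present work we do this for the model of \cite{LGL}, with three results. (i) For strong coupling and slow adaptation, two anti-phase groups form, stay locked for a time proportional to the ratio of coupling strength to adaptation rate, and then decouple permanently. (ii) The weights converge to a minimum cost flow. This identifies the surviving links, their phase differences and the decay rate of all other links, and it shows that the reported power law does not persist. (iii) For any adaptation rate and any number of groups, these final states are attracting above a sharp coupling threshold.

The model lives on a connected graph with $N$ nodes and $L$ links:
\begin{equation}\label{model}
\dot\theta_m=\omega_m+\gamma\sum_k w_{mk}\sin[2(\theta_k-\theta_m)],\qquad
\dot w_e=\epsilon w_e\,[f(\Delta_e)-\bar f\,].
\end{equation}
Here $\Delta_e\in[0,\pi]$ is the distance between the phases at the ends of link $e$, and
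\[
f(\Delta)=e^{-2|\Delta-\pi/2|}\sin2\Delta,\qquad \bar f=\frac1L\sum_e w_ef(\Delta_e).
\]
The term $\bar f$ is the continuous-time form of the normalization $\sum_ew_e=L$ applied at each step in \cite{LGL}. The initial weights are positive. We assume throughout that \emph{distinct nonempty sets of nodes have distinct mean frequencies}, which holds with probability one for independent frequencies with a density. The mean of all frequencies is $\bar\omega$.

First, consider two oscillators. Their single weight cannot change, and they lock when the current $\gamma w\sin2\Delta$ on the link equals $|\omega_1-\omega_2|/2$. In a larger network, a link with $\Delta_e\le\pi/2$ carries a current of size $|I_e|=\gamma w_e\sin2\Delta_e$, and its weight obeys
\[
\dot w_e=\epsilon\,(e^{2\Delta_e-\pi}|I_e|/\gamma-\bar fw_e).
\]
This resembles the law $\dot w=|I|-w$ for the tubes of the slime mold \emph{Physarum} \cite{Tero}, which is known to solve minimum cost flow problems \cite{BMV,KKM}. Those theorems assume a linear network in instantaneous equilibrium. They do not apply here, where currents saturate and phases slip, but they suggest the limit to look for.

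Next, consider many oscillators, partitioned into groups that induce connected subgraphs and are not all single nodes. Links inside a group are \emph{intra} links, and the others are \emph{inter} links. Let $\Omega_m$ be the mean frequency of the group of $m$. Let $P$ subtract from each component of a node vector its group mean, and put $b=P\omega$. Orient the links, and write $x_e=x_m-x_k$ for a node vector $x$ and a link $e=(m,k)$. For a flow $J$ on the links, $\dv J$ is the net outflow at each node, so that $x\cdot\dv J=\sum_ex_eJ_e$. The \emph{transport cost} of the partition is
\begin{equation}\label{cost}
\cC=\min\Big\{\sum_e|J_e| : \dv J=b,\ J=0\text{ on inter links}\Big\}>0 .
\end{equation}
A minimizer is an \emph{optimal flow}, and $E_*$ is the set of links used by at least one optimal flow.

\begin{lemma}\label{flow}
The support of every optimal flow connects each group, and some optimal flow has support $E_*$. There is a vector $p=Pp$ with $p_e=\pm1$ on $E_*$, $p_e=0$ on the other intra links, and $J_e=|J_e|p_e$ for every optimal flow.
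\end{lemma}

\begin{proof}
Linear programming duality gives $p=Pp$ with $|p_e|\le1$ on intra links and $b\cdot p=\cC$. A feasible flow has $\sum J_ep_e=\cC$, so it is optimal exactly when $J_ep_e=|J_e|$ on all links. On a connected component of its support, $b$ sums to zero. The component thus has the mean frequency of its group, and must be the whole group. Hence $p_e$ is an integer on each intra link. If $|p_e|=1$ and an optimal $J$ avoids $e$, close $e$ to a cycle through the support of $J$ and add a small circulation with the sign of $p_e$ on $e$. The new flow is optimal and uses $e$. Averaging optimal flows gives one with support $E_*$.
\end{proof}

For $\gamma L>\cC$, define
\begin{equation}\label{gap}
\Delta^*=\frac12\arcsin\frac{\cC}{\gamma L}.
\end{equation}
An \emph{optimal state} has weights $L|J_e|/\cC$ for an optimal flow $J$, and phases $\Delta^*p_m$ up to one additive constant per group. We say that a solution \emph{converges to an optimal state} if, as $t\to\infty$:
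\begin{itemize}
\item[(a)] $w_e\to L|J_e|/\cC$ for an optimal flow $J$ with support $E_*$;
\item[(b)] each $\theta_m-\Omega_mt$ converges, $\Delta_e\to\Delta^*$ on $E_*$, and $\Delta_e\to0$ on the other intra links;
\item[(c)] $t^{-1}\ln w_e\to-\epsilon f(\Delta^*)$ on every link outside $E_*$, intra or inter.
\end{itemize}

\begin{theorem}\label{local}
Let $\epsilon>0$ be arbitrary. If $\gamma L>\cC$, the set of optimal states is Lyapunov stable, and every solution starting close enough to it converges to an optimal state. If $\gamma L<\cC$, no solution has inter weights tending to zero and bounded phase differences inside each group.
\end{theorem}

To describe how groups arise, call Eq.~(\ref{model}) with $\omega=0$ and $\epsilon=0$ the \emph{frozen network}. For a split of the nodes into $G_1$ and $G_2$, of sizes $N_1$ and $N_2$, let $\mathcal B$ be the open set of initial phases from which the frozen network tends to a state with one phase on $G_1$ and the opposite phase on $G_2$. It does not depend on $\gamma$. The split is \emph{admissible} if both groups are nonempty and connected and neither equals $\{m:\omega_m>\bar\omega\}$. We label the groups so that the mean frequency of $G_1$ exceeds that of $G_2$ by $\delta>0$, and set
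\[
n=\frac1{N_1}+\frac1{N_2},\qquad Q=\gamma n\sum_{\inter}w_e .
\]

\begin{theorem}\label{global}
Fix the graph, the frequencies, the initial weights, an admissible split and a compact set $\mathcal K\subset\mathcal B$. There are positive constants $\gamma_0,k_1,k_2,k_3$ such that, for each $\gamma\ge\gamma_0$, there are $t_0$ and $\epsilon_0>0$ for which the following hold whenever $0<\epsilon\le\epsilon_0$ and the initial phases lie in $\mathcal K$.
\begin{enumerate}
\item For all $t\ge t_0$, phases in the same group differ by at most $k_3/\gamma$.
\item For $t_0\le t\le k_1\gamma/\epsilon$, the groups are in anti-phase to within $k_3/\gamma$.
\item When, after $t_0$, their mean phases first come within $\pi/2$ of each other, $|Q-\delta|\le k_3/\gamma$. For $t\ge k_2\gamma/\epsilon$, the difference of the mean phases is strictly increasing.
\item The solution converges to an optimal state of the partition $\{G_1,G_2\}$.
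\end{enumerate}
\end{theorem}

\begin{corollary}
Take unit initial weights, independent uniform initial phases and any $\zeta>0$. On the complete graph, for large $\gamma$ and then small $\epsilon$, conclusions 1--4 hold for some split with probability at least $1-2^{2-N}-\zeta$. On an Erd\H{o}s--R\'enyi graph with link probability at least $(2+\zeta)\ln N/N$, they hold with probability at least $1-\zeta$, for a set of graphs whose probability tends to one as $N\to\infty$.
\end{corollary}

\begin{proof}
In the variables $2\theta_m$, the frozen network is the Kuramoto model of identical oscillators. This synchronizes from almost every initial state on the complete graph \cite{Taylor}, and on almost all Erd\H{o}s--R\'enyi graphs with link probability at least $(1+\zeta)\ln N/N$ \cite{Abdalla}. The sets $\mathcal B$ of the $2^{N-1}$ unordered splits, including the trivial one, then cover almost all initial phases. They have equal measure, since adding $\pi$ to one phase is a symmetry of the frozen network. On the complete graph two splits are inadmissible. On the random graph, both halves of a typical split lie above their connectivity threshold, so the inadmissible fraction tends to zero in probability. Now exhaust each $\mathcal B$ by compact sets.
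\end{proof}

For the proofs, we put $x_m(t)=2\theta_m(t/2)$, $\rho_e(t)=w_e(t/2)/L$, $K=\gamma L$ and $\varepsilon=\epsilon e^{-\pi}/2$. Then
\begin{equation}\label{scaled}
\dot x=\omega-\dv I,\qquad I_e=K\rho_e\sin x_e,\qquad \dot\rho_e=\varepsilon\rho_e[F(x_e)-\bar F],
\end{equation}
where $\sum\rho_e=1$ and $\bar F=\sum\rho_eF(x_e)$. The Lipschitz function $F$ is given by
\[
F(x)=e^{|x|}\sin|x|\quad(|x|\le\pi),\qquad F(x+2\pi)=-F(x).
\]
It has mean zero. It is convex on $[-\pi/2,\pi/2]$, since $F''(s)=2e^s\cos s$ for $0<s<\pi$. We also write
\[
W=\sum_{\inter}\rho_e,\qquad
\lambda=\min\Big\{\sum_{\intra}\rho_ey_e^2 : Py=y,\ |y|=1\Big\},
\]
so that $\lambda>0$ when the positive intra weights connect each group.

The convergence rests on one Lyapunov function. Let $a=2\Delta^*$, $\kappa=\sin a/F'(a)$ and $y=Px-ap$. For an optimal flow $J$, put $\rho^*=|J|/\cC$ and
\begin{equation}\label{V}
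V=\sum_e\rho^*_e\ln\frac{\rho^*_e}{\rho_e}+\frac{\varepsilon|y|^2}{2K\kappa}\ \ge0 .
\end{equation}
The relative entropy is the usual Lyapunov function of replicator equations \cite{HS}, and a term of this form is used for \emph{Physarum} in \cite{KKM}. Adding a quadratic term is familiar from saddle-point methods \cite{NY}. The specific choice of $\kappa$ makes the terms linear in $y$ cancel on $E_*$.

\begin{lemma}\label{lyap}
Suppose that either (A) $a\le1/4$ and $|x_e|\le1/2$ on intra links, or (B) $|y|$ is below a suitable constant depending on $a\in(0,\pi/2)$. Then
\begin{equation}\label{dV}
\dot V\le-\frac{\varepsilon c_0\lambda}{2\kappa}|y|^2+\frac{2\varepsilon W^2}{c_0\kappa\lambda}+2\varepsilon\|F\|_\infty W,
\end{equation}
with $c_0=1/4$ in case (A) and $c_0=c_0(a)>0$ in case (B). If (A) or (B) holds for all large times, with $\lambda$ bounded away from zero and $\int^\infty W\,dt<\infty$, the solution converges to an optimal state.
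\end{lemma}

\begin{proof}
We have $b=\dv J$ with $J_e=K\rho^*_ep_e\sin a$, so $y\cdot\dot y=\sum y_e(J_e-I_e)$. The entropy has derivative $\varepsilon\sum(\rho_e-\rho^*_e)[F(x_e)-F(a)]$. Therefore
\[
\frac\kappa\varepsilon\dot V=-\sum_e\rho_e\alpha_e-\sum_{E_*}\rho^*_e\beta_e,
\]
where
\[
\alpha_e=y_e\sin x_e-\kappa[F(x_e)-F(a)],\qquad
\beta_e=\kappa[F(x_e)-F(a)]-y_ep_e\sin a .
\]
On $E_*$, $\beta_e/\kappa$ is the height of $F(x_e)$ above the tangent to $F$ at $ap_e$, so $\beta_e\ge0$. On an intra link, let $s=|x_e|$ and $\iota=1-p_e\operatorname{sgn}x_e\ge0$. Then
\[
\alpha_e=\alpha(s)+a\iota\sin s,\qquad y_e^2\le(s-a)^2+2a\iota s,
\]
\[
\alpha(s)=(s-a)(\sin s-\sin a)-\kappa[F(s)-F(a)-F'(a)(s-a)].
\]
In case (A), $\kappa\le1/4$, so $\alpha(s)\ge(\cos\frac12-\frac14e^{1/2})(s-a)^2\ge\frac14(s-a)^2$. As $\sin s\ge s/2$, we get $\alpha_e\ge y_e^2/4$. In case (B), the links of $E_*$ have $\iota=0$ and $s$ near $a$, and
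\[
\lim_{s\to a}\frac{\alpha(s)}{(s-a)^2}=\cos a-\frac{\sin a\cos a}{\sin a+\cos a}>0 .
\]
The other intra links have $\alpha_e$ near $\kappa F(a)>0$. Thus $\alpha_e\ge c_0y_e^2$ in both cases. On inter links, $|\alpha_e|\le2|y|+2\kappa\|F\|_\infty$. The bound $2W|y|\le\frac12c_0\lambda|y|^2+2W^2/(c_0\lambda)$ now gives Eq.~(\ref{dV}).

Under the further assumptions, $V$ is bounded and $\int^\infty|y|^2dt<\infty$. Since $y$, $\dot y$ and $W$ are Lipschitz in time, all three tend to zero. For any limit point $\hat\rho$ of $\rho$, the flow $\cC\hat\rho_ep_e$ therefore has divergence $b$. Its cost is $\cC\sum_{E_*}\hat\rho_e\le\cC$, so it is optimal and $\hat\rho$ is carried by $E_*$. Take $\rho^*=\hat\rho$ in Eq.~(\ref{V}). Then $V\to0$ along a sequence of times, and $\dot V$ is bounded above by an integrable function, so $V\to0$ and $\rho\to\hat\rho$. Taking instead $\rho^*$ with support $E_*$, the boundedness of $V$ shows that $\hat\rho_e>0$ on $E_*$. This proves (a).

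The mean phase of the group of $m$ has velocity $\Omega_m+O(KW)$, which with $y\to0$ proves (b). Finally, $\bar F\to F(a)$, while the time average of $F(x_e)$ tends to zero outside $E_*$. Indeed, $x_e\to0$ on such an intra link, and $x_e$ rotates asymptotically at a nonzero constant rate on an inter link. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Start near an optimal state with weights $\rho^*$, and let $r>0$ be small. While $V\le r$, the vector $y$ is small and $\rho$ is close to $\rho^*$. Hence (B) holds, $\lambda\ge\lambda(\rho^*)/2>0$, $\dot x_m$ is close to $\Omega_m$, and $\bar F$ is close to $F(a)$. Let $\Phi$ be a periodic primitive of $F$. On an inter link $\Omega_e\ne0$, and
\[
\frac{d}{dt}\Big[\ln\rho_e-\frac{\varepsilon\Phi(x_e)}{\Omega_e}\Big]
=\varepsilon\Big[F(x_e)\Big(1-\frac{\dot x_e}{\Omega_e}\Big)-\bar F\Big]\le-\frac{\varepsilon F(a)}2 .
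\]
So $W$ is at most a constant times $W(0)e^{-\varepsilon F(a)t/2}$, and Eq.~(\ref{dV}) gives $V\le V(0)+O(W(0))$. This stays below $r$ if we start close enough. Stability follows by compactness of the set of optimal states, and convergence by Lemma~\ref{lyap}.

For a solution as in the last claim, the average of the intra currents over $[0,t]$ is a flow of cost at most $K$ whose divergence tends to $b$. Hence $\cC\le K$.
\end{proof}

We now turn to Theorem~\ref{global}. The main difficulty is that, after their first slip, the groups linger near the in-phase position. There the inter links grow again, at nearly the rate at which they were shrinking, and could recapture the groups. Repeated unlocking and relocking does occur under other plasticity rules \cite{Thiele}. We show that the resource constraint prevents it here.

Orient the inter links from $G_1$ to $G_2$, and shift $x$ by $2\pi$ on $G_2$, so that anti-phase corresponds to $x_e=0$. The currents are unchanged, and an inter link now has $-F(x_e)$ in place of $F(x_e)$, also in $\bar F$. Lemma~\ref{lyap} is unaffected. Let $\xi=Px$, and let $\phi$ be the mean of $x$ on $G_1$ minus its mean on $G_2$. Then $x_e=\phi+\xi_e$ on inter links, $Q=nKW$, and
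\begin{equation}\label{phi}
\dot\phi=\delta-n\sum_{\inter}I_e .
\end{equation}
We always take $K$ large first and $\varepsilon$ small afterwards. Constants, including those implied by $O(\cdot)$, are independent of $K$, of $\varepsilon$ and of the initial phases in $\mathcal K$.

\medskip\noindent\emph{Step 1: the groups form.}
Set $\varepsilon=0$ and use the time $Kt$ in a frame rotating at $\bar\omega$. The phase equation is then an $O(1/K)$ perturbation of the frozen network, whose synchronous state is linearly stable modulo rotation. So it has a locked state with all $x_e=O(1/K)$ that attracts $\mathcal K$ uniformly. Put $v_m=\dot x_m-\bar\omega$. By continuous dependence on $\varepsilon$, there is a time $t_0$, depending on $K$, at which $x_e=O(1/K)$, $\rho_e\ge\rho_e(0)/2$ and $|v|\le\delta/16$ for all small $\varepsilon$.

\medskip\noindent\emph{Step 2: the locked stage.}
Let $t_1$ be the first time after $t_0$ at which $Q=2\delta$. We claim that $|x_e|\le1$ on all links and $|v|\le\delta/8$ on $[t_0,t_1]$. Assume these bounds up to some time in this interval. Then $|\dot\phi|\le\delta/4$. Every current runs from higher to lower $x$, so the currents across a level cut of $x$ all point the same way. Their sum is at most $\|\dv I\|_1=O(1)$, whence $I_e=O(1)$ on every link.

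Introduce unnormalized weights by $\dot u_e=\pm\varepsilon F(x_e)u_e$ and $u(t_0)=\rho(t_0)$, with the plus sign on intra links. Then $\rho=u/U$, where $U=U_{\intra}+U_{\inter}$ is their sum. Since $|\sin s|\le F(s)\le3|\sin s|$ for $|s|\le1$, Eq.~(\ref{phi}) gives
\begin{equation}\label{U}
\dot U_{\intra}\le c_1\frac{\varepsilon U}{K},\qquad \dot U_{\inter}\le-\frac{3\delta}{4n}\,\frac{\varepsilon U}{K}.
\end{equation}
Thus $U_{\intra}+c_2U_{\inter}$ is nonincreasing for a constant $c_2\ge1$, and $U\le c_2$. The intra $u_e$ never decrease, so $\rho_e\ge\rho_e(0)/(2c_2)$ on intra links. It follows that $\lambda\ge\lambda_1$ for a constant $\lambda_1>0$, and that $\xi=O(1/K)$. By Eq.~(\ref{phi}),
\begin{equation}\label{sinphi}
\sin\phi=(\delta-\dot\phi)/Q+O(1/K).
\end{equation}
Hence $|\sin\phi|\le5/8+O(1/K)$, and all $|x_e|\le0.8$. Next,
\[
\dot v=-\dv\big(K\rho_e\cos x_e\;v_e+I_e\dot\rho_e/\rho_e\big).
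\]
The vector $v$ has mean zero, and $K\rho_e$ is bounded below on all intra links and on at least one inter link. So $\frac{d}{dt}|v|\le-c_3|v|+O(\varepsilon)$ with $c_3>0$. Both assumed bounds are strictly improved, which proves the claim.

Equation (\ref{U}) and $U\ge U_{\intra}(t_0)$ give $t_1=O(K/\varepsilon)$. Conversely, $\dot W=O(\varepsilon/K)$, so $W\ge W(t_0)/2$ for a time of order $K/\varepsilon$. During that time $\phi=O(1/K)$ by Eq.~(\ref{sinphi}), which is conclusion 2. At $t_1$ we have $v=O(\varepsilon)$ and $\phi=\pi/6+O(1/K)$.

\medskip\noindent\emph{Step 3: reduction to one phase.}
Fix a constant $\lambda_*\le\lambda_1/4$, to be chosen in Step 6, and work in the region $\lambda\ge\lambda_*$, $Q\le3\delta$. From now on $O(\cdot)$ may depend on $\lambda_*$, but the numbered constants may not.

Write $\dot\xi=X(\xi,\phi,\rho)$, where $X=b-P\dv I$. On the ball $|\xi|\le1/4$, the intra links contribute at least $K\lambda_*\cos\frac12$ to the symmetric matrix $-\partial_\xi X$, and the inter links contribute $O(1)$. Hence
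\begin{equation}\label{mono}
(\xi-\xi')\cdot[X(\xi)-X(\xi')]\le-\tfrac12K\lambda_*|\xi-\xi'|^2 .
\end{equation}
As $X(0)=O(1)$, there is a unique zero $h(\phi,\rho)=O(1/K)$, which is $2\pi$-periodic in $\phi$. Treat the $\rho_e$ as independent variables. By implicit differentiation, the derivatives of $h$ of order at most three in $\phi$ and the $\ln\rho_e$ are $O(1/K)$. Define
\begin{equation}\label{g}
g(\phi,\rho)=\delta-nK\sum_{\inter}\rho_e\sin(\phi+h_e)=\delta-Q\sin\phi+O(1/K),
\end{equation}
where the error estimate also holds for those derivatives. With $z=\xi-h$ we have $\dot\phi=g+O(|z|)$, and
\[
\frac{d|z|}{dt}\le-\tfrac12K\lambda_*|z|+O(K^{-1})(|g|+|z|+\varepsilon),\qquad \dot g=O(|g|+|z|+\varepsilon).
\]
Consider the inequality $|z|\le kK^{-2}|g|+\varepsilon$. It holds at $t_1$, by Eq.~(\ref{mono}) and $v=O(\varepsilon)$. Where equality holds, $|g|+|z|+\varepsilon\le(K^2/k+2)|z|$, so $|z|-kK^{-2}|g|$ is decreasing if the constant $k$, and then $K$, are large. The inequality therefore persists, and
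\begin{equation}\label{red}
\dot\phi=[1+O(K^{-2})]\,g+O(\varepsilon),\qquad \xi=h+O(K^{-2}).
\end{equation}
The $O(K^{-2})$ error in $\dot\phi$ is relative, so it stays harmless where $g$ nearly vanishes. We also obtain
\begin{equation}\label{Fbar}
\bar F=S-\sum_{\inter}\rho_eF(\phi+h_e)+O(K^{-2}),\qquad S(\phi,\rho)=\sum_{\intra}\rho_eF(h_e)\ge0 .
\end{equation}
Both sums are $O(1/K)$. In particular, $\ln\rho_e$ changes at rate $O(\varepsilon/K)$ on intra links.

Let $\delta_1=\min_m|\omega_m-\bar\omega|>0$. We claim that
\begin{equation}\label{S}
S\ge\delta_1/K\qquad\text{if } g\ge0\text{ and }\phi\in[\pi/4,3\pi/4]\bmod2\pi .
\end{equation}
Indeed, at $\xi=h$ each group moves rigidly, $G_1$ at velocity at least $\bar\omega$ and $G_2$ at velocity at most $\bar\omega$. All inter currents run from $G_1$ to $G_2$. By admissibility, $G_1$ has a node with $\omega_m<\bar\omega$, or $G_2$ has one with $\omega_m>\bar\omega$. The inter currents only add to the mismatch of this node, so its intra currents have total size at least $\delta_1$. Now use $\rho_eF(h_e)\ge|I_e|/K$.

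The distance from locking is measured by $\mu(\rho)=\min_\phi g=\delta-Q+O(1/K)$. For $Q\ge\delta/2$ the minimum is nondegenerate and is attained at $\phi_*(\rho)=\pi/2+O(1/K)$, uniquely modulo $2\pi$. With $\psi=\phi-\phi_*$, Eq.~(\ref{g}) gives
\begin{equation}\label{fold}
g=\mu+A(\psi,\rho)\sin^2(\psi/2),\qquad A=2Q+O(1/K),
\end{equation}
with $A$ continuous and $2\pi$-periodic in $\psi$. Also $\dot\psi=\dot\phi+O(\varepsilon)$. The derivative $d_e=-\partial\mu/\partial\ln\rho_e$ is $O(1/K)$ on intra links and $nK\rho_e+O(1/K)$ on inter links. Put $D=\sum_{\inter}d_e=Q+O(1/K)$. The chain rule and Eq.~(\ref{Fbar}) yield
\begin{equation}\label{mu}
\dot\mu=\varepsilon\,[R+DS+O(K^{-2})],\qquad R(\phi,\rho)=\sum_{\inter}(d_e-D\rho_e)F(\phi+h_e).
\end{equation}
Here $R=QF(\phi)+O(1/K)$ changes sign \emph{exactly} under $\phi\to\phi+2\pi$, which exchanges anti-phase and in-phase. The smaller term $DS$, which comes from the resource constraint, does not change.

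\medskip\noindent\emph{Step 4: the groups unlock and are not recaptured.}
After $t_1$, as long as $\phi\in[\pi/8,3\pi/4]$, we have $F(\phi)>1/2$, so $Q$ decreases and $\mu$ increases at rates of order $\varepsilon$. The phase cannot leave this interval through $\pi/8$, where $g>\delta/5$. By Eq.~(\ref{red}), $\psi$ cannot reach zero until $\mu\ge-O(\varepsilon)$. If $\mu$ reaches $1/K$, then $\phi$ arrives at $3\pi/4$ within a further time $O(K)$. So $\phi$ reaches $3\pi/4$ with $Q=\delta+O(1/K)$. Beyond this point $g\ge\delta/4$, and $\psi$ reaches $\pi$ after a further time $O(1)$, at a time $t_s$. This proves the first part of conclusion 3. We record that $t_s-t_1$ is of order $1/\varepsilon$, that $\mu(t_s)\ge-O(\varepsilon)$, and that on $[t_1,t_s]$ we have $\psi>-\pi$, with $\psi<0$ whenever $\mu$ is below a fixed negative multiple of $\varepsilon$.

We claim that, for small $\varepsilon$,
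\begin{equation}\label{escape}
\mu(t_2)\ge K^2\varepsilon^{2/3}\quad\text{for some }t_2\in[t_s,\,t_s+\varepsilon^{-1/2}].
\end{equation}
Suppose this fails along a sequence $\varepsilon\to0$, with $K$ fixed. We use the classical scaling for slow passage through a fold, and the classical reduction of a Riccati equation to a linear one \cite{Haberman,EK}. Let $1+\eta(t)$ be the factor $1+O(K^{-2})$ in Eq.~(\ref{red}), and define
\[
d\tau=\tfrac12\varepsilon^{1/3}(1+\eta)\,dt,\qquad M=\varepsilon^{-2/3}\mu,\qquad \tan\vartheta=\varepsilon^{-1/3}\tan(\psi/2),
\]
with $\vartheta$ continuous, and with $\tau=0$ and $\vartheta=\pi/2$ at $t_s$. On bounded intervals of $\tau$, Eqs.~(\ref{red}), (\ref{fold}) and (\ref{mu}) become
\[
\vartheta'=M\cos^2\vartheta+A\sin^2\vartheta+o(1),\qquad M'=2[R+DS+O(K^{-2})].
\]
Along a subsequence, $\vartheta$ and $M$ converge locally uniformly on $\mathbb R$, and $\rho$ converges to a constant $\hat\rho$ with $\mu(\hat\rho)=0$. We keep the same letters for the limits, and $M\le K^2$ for $\tau\ge0$.

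Since $A\ge\delta$, the limit $\vartheta$ crosses the zeros of $\cos\vartheta$ upward and transversally. Away from these isolated times, $\psi$ tends to $0$ modulo $4\pi$ if $\cos\vartheta>0$, and to $2\pi$ modulo $4\pi$ if $\cos\vartheta<0$. Let $\hat A$ and $\hat R$ be the values of $A$ and $R$ at $\psi=0$, $\rho=\hat\rho$. In the limit $A$ is replaced by $\hat A$, and Eq.~(\ref{S}) gives, almost everywhere,
\begin{equation}\label{rates}
M'\ge r_+\ \text{ if }\cos\vartheta>0,\qquad M'\ge-r_-\ \text{ if }\cos\vartheta<0,\qquad r_\pm=2\hat R\pm\frac{\delta\delta_1}{2K}.
\end{equation}
Note that $r_+>r_->0$. Moreover $\tan\vartheta=-Y'/(\hat AY)$, where
\[
Y''+\hat AMY=0,\qquad Y(0)=0,\quad Y'(0)=1 .
\]
The zeros of $Y$ are those of $\cos\vartheta$. By the facts recorded above, there are none for $\tau<0$, and $\vartheta\in(-\pi/2,0]$ for very negative $\tau$, where $M<0$. So $|Y(-s)|$ is nonincreasing for large $s$.

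Let $\tau_1=0<\tau_2<\cdots$ be the zeros, and put $\tau_0=-\infty$. The first inequality of Eq.~(\ref{rates}) holds on $(\tau_{2j},\tau_{2j+1})$ and the second on $(\tau_{2j+1},\tau_{2j+2})$. If $\tau_{2j}$ exists then so does $\tau_{2j+1}$, since $M\le K^2$. We compare the two passages adjacent to $\tau_{2j+1}$ by reflecting time. Set
\[
Y_\pm(s)=|Y(\tau_{2j+1}\pm s)|,\qquad M_\pm(s)=M(\tau_{2j+1}\pm s),\qquad Z=Y_+Y_-'-Y_+'Y_- .
\]
Then $Z(0)=0$. Until $Y_+$ or $Y_-$ vanishes again, $M_+-M_-\ge(r_+-r_-)s$, and hence
\[
Z'=\hat A(M_+-M_-)Y_+Y_->0 .
\]
Take $j=0$, and suppose $\tau_2$ does not exist. For large $s$, $Y_-$ is bounded and $Y_-'\le0$, so $-Y_+'Y_-\ge Z(1)>0$. Then $Y_+'$ stays below a negative constant, contradicting $Y_+>0$. So $\tau_2$ exists.

Take $j\ge1$, and let $\ell=\tau_{2j+1}-\tau_{2j}$. If $Y_+>0$ on $(0,\ell]$, then $Z(\ell)=Y_+(\ell)Y_-'(\ell)<0$, which is impossible. So $\tau_{2j+2}-\tau_{2j+1}\le\ell$, and
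\[
M(\tau_{2j+2})-M(\tau_{2j})\ge(r_+-r_-)\,\ell .
\]
By Sturm's comparison theorem, $\ell\ge\pi/(K\hat A^{1/2})$. Hence $M(\tau_{2j})\to\infty$, a contradiction. This proves Eq.~(\ref{escape}).

Since $t_2-t_1=O(1/\varepsilon)$, the intra weights change by a factor $1+O(1/K)$ on $[t_1,t_2]$. The solution thus stays in the region of Step 3. At $t_2$ it has $\lambda\ge\lambda_1/2$, and $\rho_e\ge\rho_e(0)/(4c_2)$ on intra links.

\medskip\noindent\emph{Step 5: the drifting stage.}
A \emph{turn} is an interval in which $\phi$ increases by $4\pi$. Start one from weights $\hat\rho$ with $\hat\mu\ge K^2\varepsilon^{2/3}$ and $\lambda\ge2\lambda_*$, so that $Q\le\delta+O(1/K)$. Put $\hat g=g(\cdot,\hat\rho)$ and $T=\int_0^{4\pi}d\phi/\hat g$. By Eqs.~(\ref{g}) and (\ref{fold}), $T$ is bounded below and $T=O(\hat\mu^{-1/2})$. Within time $2T$, each $\ln\rho_e$ changes by $O(\varepsilon T)=O(K^{-3}\hat\mu)$. So Eq.~(\ref{red}) gives
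\[
dt=[1+O(K^{-2})]\,d\phi/\hat g(\phi),
\]
and the turn is completed in time $T[1+O(K^{-2})]$.

As $\hat g$ has period $2\pi$, the functions $F(\phi+h_e)$ and $R$, evaluated at $\hat\rho$, integrate to zero against $d\phi/\hat g$ over a turn. The two arcs in Eq.~(\ref{S}) have total length $\pi$, and $\hat g\le2\delta$ on them, while $\hat g\ge\delta/4$ elsewhere. They therefore account for at least $T/25$. Consequently, over the turn,
\begin{equation}\label{turn}
\int F(x_e)\,dt=O(K^{-2}T)\ \text{ on inter links},\qquad \int\bar F\,dt\ge\frac{\delta_1T}{25K}-O(K^{-2}T).
\end{equation}
If the turn starts with $Q\ge0.6\,\delta$, the same computation in Eq.~(\ref{mu}) shows that $\mu$ has increased by its end. Otherwise it ends with $\mu>\delta/3$. In both cases the next turn starts with $\mu\ge K^2\varepsilon^{2/3}$.

\medskip\noindent\emph{Step 6: the groups stay connected.}
It remains to show that every turn after $t_2$ starts with $\lambda\ge2\lambda_*$. Assume this for the turns up to the present one. Put $s=\varepsilon(t-t_2)/K$, $\sigma=\varepsilon\int_{t_2}^t\bar F\,dt$ and $c_4=\delta_1/30$. An incomplete turn changes $\sigma$ and $\ln\rho_e$ by $O(K^{-3})$. Summing Eq.~(\ref{turn}), and using $F(x_e)\ge0$ on intra links, we find for large $K$
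\[
\sigma\ge c_4s-1,\qquad W\le\frac{4\delta}{nK}\,e^{-\sigma+c_4s/4},\qquad \lambda\ge\frac{\lambda_1}{2}\,e^{-\sigma}.
\]
Hence
\begin{equation}\label{decay}
KW+K^2W^2/\lambda\le c_5\,e^{-c_4s/2},
\end{equation}
where $c_5$ does not depend on $\lambda_*$.

Choose $\rho^*$ with support $E_*$; it does not depend on $K$. Case (A) of Lemma~\ref{lyap} applies, and $1/\kappa\le2K/\cC$. The bounds at the end of Step 4 control $V(t_2)$. Integrating Eq.~(\ref{dV}) with Eq.~(\ref{decay}) and $dt=K\,ds/\varepsilon$ gives $V\le c_6$, again independently of $\lambda_*$. The entropy of $\rho^*$ is at most $\ln L$, so
\[
\rho_e\ge\exp[-(c_6+\ln L)/\rho^*_e]\qquad(e\in E_*).
\]
Since $E_*$ connects each group, $\lambda\ge\lambda_2$ for a constant $\lambda_2>0$ independent of $\lambda_*$. We now choose $\lambda_*=\min(\lambda_1,\lambda_2)/4$, and the induction over turns closes.

Thus $\xi=O(1/K)$ for all $t\ge t_0$, and $\dot\phi>0$ after $t_2=O(K/\varepsilon)$. These are conclusion 1 and the rest of conclusion 3. By Eq.~(\ref{decay}), $W$ is integrable, and Lemma~\ref{lyap} gives conclusion 4. This proves Theorem~\ref{global}. \qed

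\medskip
With the limit known, we can describe the network that the adaptation produces. In any locked state of the decoupled groups, the currents are feasible in Eq.~(\ref{cost}), so $\cC\le\gamma L\max_e|\sin2\Delta_e|$, with the maximum over links of positive weight. The final network attains this bound. Among all allocations of the total weight to intra links, it therefore minimizes the largest phase difference across a link in use.

On the complete graph, the optimal flows are those that run directly from nodes with $b_m>0$ to nodes of the same group with $b_m<0$. Each group becomes a complete bipartite graph between its fast and slow members, and
\[
\cC=\frac12\sum_m|\omega_m-\Omega_m|,\qquad \sum_kw_{mk}\to\frac{L}{\cC}\,|\omega_m-\Omega_m| .
\]
For one group, this $\cC$ is the finite-size form of the critical budget in \cite{MT}. The bipartite structure found there by optimizing the order parameter arises here from the plasticity rule itself. If the frequencies lie in $[0,1]$, then $\cC\le N/4$ for every partition. For $\gamma>1/[2(N-1)]$, Theorem~\ref{local} thus gives a separate attractor for every partition other than the one into single nodes. The second harmonic selects two groups from random phases, but it does not limit the number of groups that can be stable.

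The weight distribution follows from (a) and (c). On a logarithmic axis, the surviving weights stay in a fixed interval, and all the others lie at $-\epsilon f(\Delta^*)t+o(t)$. The gap between the two sets widens linearly in time, so a single power law over the whole range of weights cannot persist. The surviving weights are set by the frequencies: on the complete graph, the node strengths are proportional to the detunings.

As a rough comparison, take the values $N=100$, $L=1000$, $\gamma=0.04$ and $\epsilon=0.01$ of \cite{LGL}, and estimate $\cC$ by its complete-graph value, about $N/8$. Then $\gamma L>\cC$ with a wide margin, and the decay time $1/[\epsilon f(\Delta^*)]$ is about $5\times10^3$. The weight histograms in \cite{LGL} were recorded within about three such times. For equal groups and a typical $\delta\approx0.06$, the unlocking condition $Q=\delta$ gives a mean inter weight near $0.07$, close to the value $0.1$ observed there.

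In summary, we have followed an adaptive oscillator network with limited resources from random phases to its final state. Two anti-phase groups form and then unlock. The competition for weight favors unlocking slightly more than relocking, which makes the separation permanent. Inside each group the weights converge to an optimal transport network with one common phase difference, and every other link dies at the same exponential rate.

The thresholds $\gamma_0$ and $\epsilon_0$ in Theorem~\ref{global} depend on the network and the frequencies, and we have not made them explicit. In particular, we do not claim that this theorem covers the parameter values of \cite{LGL}, whereas Theorem~\ref{local} needs only $\gamma L>\cC$. We have also not treated higher harmonics or the model without a resource constraint. In the latter the term $DS$ is absent from Eq.~(\ref{mu}), and proving the merging of the groups reported in \cite{LGL} remains open.

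\end{document}
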